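\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gf}{\Gamma^{\mathrm{finite}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Rectifiability for thin obstacle problems]
{A short proof of the rectifiability of the free boundary for thin obstacle
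problems with Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreucci, Focardi and Spadaro proved that, in the thin obstacle problem with
$W^{1,p}$ coefficients, the free boundary points of finite order form a
rectifiable set, and that outside a set of lower dimension their frequency is
that of a planar solution. We give a short proof which uses neither
$\beta$-numbers nor a Reifenberg-type theorem. By Green's identity, the change
of the normalized tangential energy matrix from one scale to the next is
quadratic in the defect of homogeneity, in the directions of the free boundary.
Hence this matrix converges almost everywhere, and rectifiability follows from a
cone condition.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the free boundary of the thin obstacle problem for an
operator with variable coefficients. We work in $\R^{n+1}$, $n\geq1$, and
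identify $\R^n$ with the hyperplane $\{x_{n+1}=0\}$. The parts of a set $E$
lying above and on this hyperplane are denoted by $E^+$ and $E'$. Balls $B_r(x)$
are open, $B_r:=B_r(0)$, and $\nabla':=(\de_1,\dots,\de_n)$.

Throughout, $u\in H^1(B_1^+)$ minimizes
\begin{equation}\label{e:energy}
\int_{B_1^+}\mA(x)\nabla v\cdot\nabla v\,dx
\end{equation}
among the functions $v$ with a given trace on $(\de B_1)^+$ and with $v\geq0$ on
$B_1'$. The assumptions on the coefficients are:
\begin{itemize}
\item[(H1)] $\mA\in W^{1,p}(B_1,\R^{(n+1)\times(n+1)})$ for some
$p\in(n+1,\infty]$, so that $\mA\in C^{0,\alpha}$ with $\alpha:=1-\frac{n+1}p$;
\item[(H2)] $\mA$ is symmetric and $\lambda\,\Id\leq\mA\leq\Lambda\,\Id$, with
$0<\lambda\leq\Lambda$.
\end{itemize}
The minimizer solves
\begin{equation}\label{e:EL}
\begin{cases}
\dv(\mA\nabla u)=0&\text{in }B_1^+,\\
u\geq0,\quad \mA\nabla u\cdot e_{n+1}\leq0,\quad
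u\,\mA\nabla u\cdot e_{n+1}=0&\text{on }B_1'.
\end{cases}
\end{equation}
Its \emph{free boundary} $\Gamma(u)$ is the boundary of $\{u=0\}\cap B_1'$ in
the topology of $B_1'$.

\medskip

For the Laplacian, Athanasopoulos, Caffarelli and Salsa \cite{ACS} classified
free boundary points by Almgren's frequency and described those of frequency
$\frac32$. Points of even and of odd frequency were analysed in \cite{GP} and
\cite[Appendix~B]{FRS}. Focardi and Spadaro \cite{FS} proved that the whole free
boundary is rectifiable, by the method of Naber and Valtorta \cite{NV}. Earlier,
Krummel and Wickramasekera \cite{KW} had obtained rectifiability in the closely
related setting of two-valued harmonic functions, by a fine blow-up analysis.
For variable coefficients, the $C^{1,\beta}$ regularity of $u$ is due to
Ural'tseva \cite{U}. Optimal regularity and special classes of free boundary
points were studied in \cite{GS,KRS,RS,JPS}.

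The global result for variable coefficients is the following theorem of
Andreucci, Focardi and Spadaro \cite[Theorem~1.1]{AFS}. Here $N_u(x,r)$ is their
intrinsic frequency, recalled in Section~\ref{s:prelim}, and, as in \cite{AFS},
the set of points with finite order of contact is
\[
\Gf(u):=\Big\{x\in\Gamma(u):\ \limsup_{r\to0^+}N_u(x,r)<\infty\Big\}.
\]

\begin{theorem}\label{t:main}
Assume \textup{(H1)} and \textup{(H2)}. Then $\Gf(u)$ is $(n-1)$-rectifiable: up
to an $\cH^{n-1}$-null set, it is covered by countably many $C^1$ submanifolds
of $B_1'$ of dimension $n-1$.

Moreover, the limit $N_u(x,0^+)$ exists at every $x\in\Gf(u)$, and there is a
set $\Sigma(u)\subset\Gf(u)$ of Hausdorff dimension at most $n-2$ (empty if
$n=1$) such that
\[
N_u(x,0^+)\in\cF:=\big\{2j-\tfrac12,\ 2j,\ 2j+1:\ j=1,2,\dots\big\}
\qquad\forall\,x\in\Gf(u)\setminus\Sigma(u).
\]
\end{theorem}

Our purpose is to give a short proof of this theorem. It relies on the three
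classical facts stated in Section~\ref{s:prelim}, and on no result of
\cite{AFS,FS,NV}. It also gives almost everywhere uniqueness of blow-ups, and it
never differentiates $\mA$ (Remarks~\ref{r:unique} and~\ref{r:holder}). The
Minkowski content bound that \cite[Theorem~1.2]{AFS} adds for Lipschitz
coefficients is a separate statement, which we do not treat.

\subsection{Main ideas and relation to earlier proofs}
Let $r_k:=2^{-k}$, and let $\delta_k(x)$ measure how far $u$ is from being
homogeneous about $x$ at scale $r_k$. Almost monotonicity of the frequency gives
$\sum_k\delta_k(x)^2<\infty$. In \cite{FS,AFS} this is turned into square
summability of Jones' $\beta$-numbers. Such information allows the approximating
planes to turn by angles that are not summable, and a deep theorem \cite{NV,AT}
is then needed to obtain rectifiability; see \cite{DV} for a recent account.

The new point here is that, for a suitable choice of the planes, the angles are
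themselves quadratic in $\delta_k$. Let $M_k(x)$ be the integral of
$\nabla'u\otimes\nabla'u$ at scale $r_k$ around $x$, divided by its trace. If
$x$ and $z=x+r_k\xi$ are free boundary points with $|\xi|\leq1$, we show that
\begin{align}
|M_k(x)\xi|&\leq C\big(\delta_k(x)+\delta_k(z)\big),\label{e:A}\\
\big|\big(M_{k+1}(x)-M_k(x)\big)\xi\big|
&\leq C\big(\delta_k(x)^2+\delta_k(z)^2\big).\label{e:B}
\end{align}
The reason is the following. For the Laplacian, the functions $u$,
$y\cdot\nabla u$ and $\de_1u,\dots,\de_nu$ vanish on the contact set and are
harmonic away from it, so the operator $y\cdot\nabla$ is symmetric on their
span. This symmetry gives the monotonicity of the frequency, its oscillation
between nearby points, and \eqref{e:B}. Averaging \eqref{e:B} in $z$, we find
that $M_k(x)$ converges for almost every $x$. At such points \eqref{e:A} is a
cone condition.

Several ingredients are borrowed. Estimate \eqref{e:A} comes from subtracting
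the Euler relations at two points, as in \cite{NV,DMSV,FS}. Planes are selected
by means of an energy matrix in \cite{NV2}. The frequency built on solid
integrals goes back to \cite{KN}. Almost monotonicity is obtained by comparison
with constant coefficients in \cite{JPS,HJ}. Stopping at balls of low density
and packing them along a Lipschitz graph is a standard device, see e.g.\
\cite{L}. The dimension bound uses the covering argument of Almgren's
stratification, see \cite[\S3.4]{S}.

\section{Preliminaries}\label{s:prelim}

We shall use the following known results.

\begin{theorem}[\cite{U}; for $\mA=\Id$ see also {\cite[Chapter~9]{PSU}}]
\label{t:reg}
Under \textup{(H1)} and \textup{(H2)} there are $\beta\in(0,1)$ and $C>0$,
depending only on $n$ and $\mA$, such that
$u\in H^2_{\rm loc}\cap C^{1,\beta}_{\rm loc}(B_1^+\cup B_1')$ and
$\|u\|_{C^{1,\beta}(B_{1/2}^+)}\leq C\|u\|_{L^2(B_1^+)}$.
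\end{theorem}

\begin{theorem}[Besicovitch, Davies; see {\cite[Corollary~4.12]{Fa}}]\label{t:BD}
Let $s>0$. Every Borel subset of $\R^n$ of positive, possibly infinite, $\cH^s$
measure contains a compact set $K$ such that $0<\cH^s(K)<\infty$ and, for some
constant $b$, $\cH^s(K\cap B_r(x))\leq b\,r^s$ for all $x$ and $r$.
\end{theorem}

The third fact is that a Lipschitz graph of dimension $n-1$ is covered, up to an
$\cH^{n-1}$-null set, by countably many $C^1$ graphs \cite[3.1.16]{Fe}.

By Theorem~\ref{t:reg}, the boundary conditions in \eqref{e:EL} hold pointwise.
A point $x\in\Gamma(u)$ is a minimum point of $u|_{B_1'}$, and it is a limit of
points where the conormal derivative is zero. Thus $\nabla u(x)=0$ and
\begin{equation}\label{e:growth}
u(y)=O(|y-x|^{1+\beta})\quad\text{as }y\to x.
\end{equation}

For $x\in B_1'$ let $L_x$ be the upper triangular matrix with positive diagonal
such that $L_xL_x^T=\mA(x)$. It depends continuously on $x$, and it preserves
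$\R^n$ and the upper half-space. Fix a nonincreasing $C^{1,1}$ function $\phi$
with $\phi=1$ on $[0,\frac12]$, $\phi'<0$ on $(\frac12,1)$ and $\phi=0$ on
$[1,\infty)$. The \emph{intrinsic frequency} at $x\in\Gamma(u)$ is
\[
N_u(x,r):=I\big(u(x+L_x\,\cdot),r\big),\qquad
I(f,r):=\frac{r\int_{B_r^+}\phi(|y|/r)\,|\nabla f|^2\,dy}
{-\int_{B_r^+}\phi'(|y|/r)\,|y|^{-1}f^2\,dy}.
\]
The denominator is positive: otherwise $u$ would vanish on a half-annulus around
$x$, hence near $x$ by minimality. In \cite{AFS} the coefficients are first
normalized so that $a_{i,n+1}=0$ on $B_1'$ for $i\leq n$, and $\mA^{1/2}(x)$ is
used instead of $L_x$. The two matrices then differ by a rotation of $\R^n$ and
give the same $N_u$. We do not need this normalization.

Multiplying $\mA$ by a constant only rescales the variable $r$ in $N_u$, so we
assume $\lambda=1$. The half-ellipsoids $E_r(x):=x+L_xB_r^+$ then lie between
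$B_r^+(x)$ and $B^+_{\sqrt\Lambda r}(x)$. With $R:=1+\sqrt\Lambda\geq2$, it
follows that
\begin{equation}\label{e:incl}
E_r(x)\subset E_{Rr}(z)\qquad\text{whenever }|x-z|\leq r.
\end{equation}
Finally, $\Gf(u)$ is the union over $m=1,2,\dots$ of the compact sets
\[
\Gamma_m:=\big\{x\in\Gamma(u):\ |x|\leq1-\tfrac1m,\ \ N_u(x,r)\leq m
\text{ for all }0<r<\tfrac1{m\Lambda}\big\}.
\]

\section{The frequency function}\label{s:freq}

It is convenient to work with a frequency built on solid integrals. Set
\[
Zf:=y\cdot\nabla f,\qquad
\langle f,g\rangle_r:=\int_{B_1^+}f(ry)\,g(ry)\,dy,\qquad
\|f\|_r^2:=\langle f,f\rangle_r .
\]
The subscript in $\|\cdot\|_r$ is always a radius. For $H^1$ functions,
$r\frac d{dr}\langle f,g\rangle_r=\langle Zf,g\rangle_r+\langle f,Zg\rangle_r$.
We define
\begin{equation}\label{e:F}
F(f,r):=\frac{\langle Zf,f\rangle_r}{\|f\|_r^2}=r\frac d{dr}\log\|f\|_r ,
\end{equation}
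and note that $\kappa=F(f,r)$ minimizes $\|Zf-\kappa f\|_r$ over $\kappa\in\R$.

\subsection{Constant coefficients}
A \emph{Signorini solution} in $B_\rho^+$ is a minimizer of the problem of the
introduction with $\mA=\Id$ and with $B_\rho$ in place of $B_1$.

\begin{lemma}\label{l:green}
Let $v\not\equiv0$ be a Signorini solution in $B_\rho^+$, and let $f,g$ belong
to $\cV:=\operatorname{span}\{v,Zv,\de_1v,\dots,\de_nv\}$. Then
\begin{equation}\label{e:green}
\int_{B_\rho^+}\nabla f\cdot\nabla(\zeta g)=0
\end{equation}
for every radial Lipschitz function $\zeta$ with compact support in $B_\rho$.
In particular, $\|\nabla f\|_1\leq C(n)\|f\|_2$ if $\rho>2$, and for $0<r<\rho$
\begin{gather}
\langle Zf,g\rangle_r=\langle f,Zg\rangle_r
=\frac r2\,\frac d{dr}\langle f,g\rangle_r,\label{e:sym}\\
r\frac d{dr}F(v,r)=2\,\frac{\|Zv-F(v,r)v\|_r^2}{\|v\|_r^2}.\label{e:mono}
\end{gather}
\end{lemma}

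\begin{proof}
Extend all functions evenly in $y_{n+1}$. By Theorem~\ref{t:reg} the elements of
$\cV$ are continuous and belong to $H^1_{\rm loc}(B_\rho)$. They are harmonic
outside the contact set $\mathcal C:=\{v=0\}\cap B_\rho'$, because $v$ is. They
vanish on $\mathcal C$, because $v$, $\nabla'v$ and $y_{n+1}$ do. Hence the
truncations $\operatorname{sgn}(\zeta g)(|\zeta g|-t)_+$ have compact support in
$B_\rho\setminus\mathcal C$, and they tend to $\zeta g$ in $H^1$ as
$t\downarrow0$. This proves \eqref{e:green}.

Taking $g=f$ and $\zeta$ the square of a cut-off function gives the Caccioppoli
inequality. Taking $\zeta=\frac12(r^2-|y|^2)_+$ gives
$\int_{B_r^+}g\,Zf=\int_{B_r^+}\zeta\,\nabla f\cdot\nabla g$. This is symmetric
in $f$ and $g$, whence \eqref{e:sym}. Finally, $\|v\|_r>0$ by analyticity, and
\eqref{e:sym} gives $r\frac d{dr}\langle Zv,v\rangle_r=2\|Zv\|_r^2$. Thus
$r\frac d{dr}F=2\|Zv\|_r^2/\|v\|_r^2-2F^2$, which is \eqref{e:mono}.
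\end{proof}

\subsection{Freezing the coefficients}
We now fix $m$. The constants $c,C>0$ may depend on $n$, $\mA$ and $m$, but not
on the point or on the scale. For $x\in\Gamma_m$ set
\[
u_{x,r}(y):=\frac{u(x+rL_xy)}{\|u(x+L_x\,\cdot)\|_r},
\qquad\text{so that }\|u_{x,r}\|_1=1.
\]

\begin{lemma}\label{l:freeze}
There is $\varrho\in(0,1)$ such that for all $x\in\Gamma_m$ and $r\leq\varrho$
there is a Signorini solution $v$ in $B_{3R}^+$ with $\|v\|_1\geq\frac12$ and
\[
\|v\|_{H^1(B_{3R}^+)}\leq C,\qquad
\|u_{x,r}-v\|_{H^1(B_{3R}^+)}\leq Cr^\alpha .
\]
\end{lemma}

\begin{proof}
Let $U:=u(x+L_x\,\cdot)$ and $s:=6Rr$. By Fubini's theorem, the inequality
$N_u(x,s)\leq m$ reads
\[
\int_{s/2}^s|\phi'(t/s)|\Big(\int_{B_t^+}|\nabla U|^2
-\frac mt\int_{(\de B_t)^+}U^2\Big)\,dt\leq0 .
\]
Choose $t\in(3Rr,6Rr)$ for which the bracket is nonpositive, and let
$f:=u_{x,t}$. Then
\[
\|\nabla f\|_1^2\leq m\int_{(\de B_1)^+}f^2=m\int_{B_1^+}\dv(yf^2)
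\leq m\big(n+1+2\|\nabla f\|_1\big),
\]
so $\|\nabla f\|_1\leq C$. The function $f$ solves the thin obstacle problem in
$B_1^+$ for the matrix $\mB(y):=L_x^{-1}\mA(x+tL_xy)L_x^{-T}$, and
$|\mB-\Id|\leq Cr^\alpha$. Let $g$ be the Signorini solution in $B_1^+$ equal to
$f$ on $(\de B_1)^+$. The variational inequalities
$\int\mB\nabla f\cdot\nabla(g-f)\geq0\geq\int\nabla g\cdot\nabla(g-f)$ give
\[
\int_{B_1^+}|\nabla(g-f)|^2\leq\int_{B_1^+}(\mB-\Id)\nabla f\cdot\nabla(g-f).
\]
By Poincar\'e's inequality, $\|g-f\|_{H^1(B_1^+)}\leq Cr^\alpha$.

If $\varrho$ is small, then $\|g\|_1\geq\frac12$ and so $F(g,1)\leq C$. By
\eqref{e:mono}, $F(g,\cdot)\leq C$ on $(0,1]$. Since
$\tau:=r/t\in(\frac1{6R},\frac1{3R})$, integrating \eqref{e:F} yields
$\|g\|_\tau\geq c$. Hence $\|f\|_\tau\geq c/2$ for small $\varrho$. As
$u_{x,r}=f(\tau\,\cdot)/\|f\|_\tau$, we may take $v:=g(\tau\,\cdot)/\|f\|_\tau$.
\end{proof}

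\subsection{Almost monotonicity and blow-ups}
Recall that $r_k=2^{-k}$, and fix $k_0$ with $2r_{k_0}\leq\varrho$. For
$x\in\Gamma_m$ and $k\geq k_0-1$ define
\[
\kappa_k(x):=F(u_{x,r_k},R),\qquad
\delta_k(x):=\big\|Zu_{x,r_k}-\kappa_k(x)\,u_{x,r_k}\big\|_R+r_k^{\alpha/2}.
\]
These functions are continuous in $x$, and $|\kappa_k|+\delta_k\leq C$ by
Lemma~\ref{l:freeze}. A \emph{blow-up} at $x$ is a limit in $H^1(B_R^+)$ of a
subsequence of $(u_{x,r_k})_k$.

\begin{proposition}\label{p:freq}
For every $x\in\Gamma_m$ the following hold.
\begin{itemize}
\item[(i)] $\sum_{k\geq k_0}\delta_k(x)^2\leq C$, and $\kappa_k(x)$ has a limit
$\kappa(x)$.
\item[(ii)] The sequence $(u_{x,r_k})_k$ is precompact in $H^1(B_R^+)$. Every
blow-up $q$ is a Signorini solution, homogeneous of degree $\kappa(x)$, with
$\|q\|_1=1$.
\item[(iii)] $N_u(x,0^+)=\kappa(x)>1$, and
$\liminf_k\|\nabla'u_{x,r_k}\|_{1/2}>0$.
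\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $v=v_k$ be given by Lemma~\ref{l:freeze} for $r=r_k$. For $s\in[R,2R]$
we have $c\leq\|v\|_s\leq C$ and
\[
\|Zv-F(v,s)v\|_s\geq c\,\|Zv-F(v,s)v\|_R\geq c\,\|Zv-F(v,R)v\|_R .
\]
Integrating \eqref{e:mono} we get
$\|Zv-F(v,R)v\|_R^2\leq C\big(F(v,2R)-F(v,R)\big)$. Replacing $v$ by $u_{x,r_k}$
changes each side by at most $Cr_k^\alpha$. Since
$F(u_{x,r_k},2R)=\kappa_{k-1}(x)$, we obtain
\[
\delta_k(x)^2\leq C\big(\kappa_{k-1}(x)-\kappa_k(x)\big)+C'r_k^\alpha .
\]
Both claims follow, because $\kappa_k$ is bounded and $\sum r_k^\alpha<\infty$.

(ii) By Theorem~\ref{t:reg}, $(v_k)$ is precompact in $C^1(\overline{B_R^+})$,
and its limits are Signorini solutions. These limits are exactly the blow-ups.
They satisfy $Zq=\kappa(x)q$ because $\delta_k(x)\to0$.

(iii) Identity \eqref{e:green} with $f=g=q$ and $\zeta=\phi(|y|/s)$ gives
$I(q,s)=\kappa(x)$ for $s\leq1$. By (ii),
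$N_u(x,sr_k)=I(u_{x,r_k},s)\to\kappa(x)$ uniformly in $s\in[\frac12,1]$, that
is, $N_u(x,0^+)=\kappa(x)$. Next, the numbers
$h_k:=\|u(x+L_x\,\cdot)\|_{r_k}$ satisfy
$h_{k+1}/h_k=\|u_{x,r_k}\|_{1/2}\to2^{-\kappa(x)}$, while $h_k=O(r_k^{1+\beta})$
by \eqref{e:growth}. Thus $\kappa(x)\geq1+\beta$. If the last claim failed, some
blow-up would be a harmonic function of $y_{n+1}$ alone. It would then be
affine, which is impossible for a nonzero homogeneous function of degree larger
than $1$.
\end{proof}

\section{Main estimates on the energy matrix}\label{s:matrix}

In this section we prove \eqref{e:A} and \eqref{e:B}. We begin with two
consequences of the symmetry of $Z$.

\begin{lemma}\label{l:key}
Let $x\in\Gamma_m$ and $k\geq k_0$. Write $f:=u_{x,r_k}$, $\kappa:=\kappa_k(x)$
and $\delta:=\delta_k(x)$. For all $e,e'\in\R^n$ of length at most $1$,
\begin{gather}
|\langle\de_ef,f\rangle_1|\leq C\delta,\label{e:orth}\\
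\big|\langle\de_ef,\de_{e'}f\rangle_1
-4^{\kappa-1}\langle\de_ef,\de_{e'}f\rangle_{1/2}\big|
\leq C\delta\big(\|\de_ef\|_1+\delta\big).\label{e:turn}
\end{gather}
\end{lemma}

\begin{proof}
Since $r_k^\alpha\leq\delta^2\leq C\delta$, it suffices to prove both estimates
with $f$ replaced by the Signorini solution $v$ of Lemma~\ref{l:freeze}. The
function $w:=Zv-\kappa v$ belongs to $\cV$, and $\|w\|_2\leq C\delta$. By
Lemma~\ref{l:green}, $\|w\|_1+\|\nabla w\|_1\leq C\delta$. Differentiating the
definition of $w$ gives
\begin{equation}\label{e:comm}
Z\de_ev=(\kappa-1)\,\de_ev+\de_ew .
\end{equation}
Therefore the identity $\langle Z\de_ev,v\rangle_1=\langle\de_ev,Zv\rangle_1$
becomes
\[
\langle\de_ev,v\rangle_1=\langle\de_ew,v\rangle_1-\langle\de_ev,w\rangle_1,
\]
and \eqref{e:orth} follows. By \eqref{e:sym}, and \eqref{e:comm} for $e'$,
\[
\frac d{ds}\Big(s^{2-2\kappa}\langle\de_ev,\de_{e'}v\rangle_s\Big)
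=2s^{1-2\kappa}\langle\de_ev,\de_{e'}w\rangle_s .
\]
For $s\in[\frac12,1]$ the right-hand side is at most $C\delta\|\de_ev\|_1$ in
absolute value. Integration over this interval gives \eqref{e:turn}.
\end{proof}

By Proposition~\ref{p:freq}(iii), $\Gamma_m$ is the union over $j\geq k_0$ of
the compact sets
\[
\Gamma_{m,j}:=\big\{x\in\Gamma_m:\ \|\nabla'u_{x,r_k}\|_{1/2}\geq\tfrac1j
\text{ for all }k\geq j\big\}.
\]
Let $\cP$ be the compact set of symmetric positive semidefinite $n\times n$
matrices of trace $1$. Matrices are measured in the operator norm. For $k\geq j$
we define the \emph{energy matrix}
\[
M_k(x):=\frac{\int_{E_{r_k}(x)}\nabla'u\otimes\nabla'u}
{\int_{E_{r_k}(x)}|\nabla'u|^2},
\]
which is a continuous map from $\Gamma_{m,j}$ to $\cP$.

\begin{proposition}\label{p:two}
Let $k\geq j$, let $x,z\in\Gamma_{m,j}$ with $|z-x|\leq r_k$, and set
$\xi:=(z-x)/r_k$. Then \eqref{e:A} and \eqref{e:B} hold, with a constant $C$
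that may depend also on $j$.
\end{proposition}

\begin{proof}
Write $r:=r_k$, $f:=u_{x,r}$, $e:=L_x^{-1}\xi$ and
$\bar\delta:=\delta_k(x)+\delta_k(z)$. Note that $e\in\R^n$ and $|e|\leq1$. We
first show that
\begin{equation}\label{e:split}
\|\de_ef\|_1\leq C\bar\delta .
\end{equation}
Let $\Psi(y):=(y-z)\cdot\nabla u(y)-\kappa_k(z)u(y)$. By \eqref{e:incl}, the
definition of $\delta_k(z)$ and the bound $\|f\|_R\leq C$,
\begin{align*}
\|\Psi\|_{L^2(E_r(x))}\leq\|\Psi\|_{L^2(E_{Rr}(z))}
&\leq C\delta_k(z)\|u\|_{L^2(E_r(z))}\\
&\leq C\delta_k(z)\|u\|_{L^2(E_{Rr}(x))}
\leq C\delta_k(z)\|u\|_{L^2(E_r(x))}.
\end{align*}
In terms of $f$, this says that
$\|Zf-\de_ef-\kappa_k(z)f\|_1\leq C\delta_k(z)$. We also have
$\|Zf-\kappa_k(x)f\|_1\leq C\delta_k(x)$. Subtracting,
\[
\big\|\de_ef-\big(\kappa_k(x)-\kappa_k(z)\big)f\big\|_1\leq C\bar\delta .
\]
Taking the scalar product with $f$ and using \eqref{e:orth}, we get
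$|\kappa_k(x)-\kappa_k(z)|\leq C\bar\delta$, and \eqref{e:split} follows.

Let $f_i$ be the derivative of $f$ along $L_x^{-1}e_i$, where $e_1,\dots,e_n$ is
the standard basis of $\R^n$, and consider the matrices
\[
P:=\big(\langle f_i,f_l\rangle_1\big)_{i,l},\qquad
Q:=4^{\kappa_k(x)-1}\big(\langle f_i,f_l\rangle_{1/2}\big)_{i,l}.
\]
By the chain rule, $M_k(x)=P/\tr P$ and $M_{k+1}(x)=Q/\tr Q$. Both traces are at
least $c$, because $x\in\Gamma_{m,j}$. Since $\sum_i\xi_if_i=\de_ef$, estimates
\eqref{e:split} and \eqref{e:turn} give
\[
|P\xi|\leq C\bar\delta,\qquad |Q-P|\leq C\bar\delta,\qquad
|(Q-P)\xi|\leq C\bar\delta^2 .
\]
The first inequality yields \eqref{e:A}. Then \eqref{e:B} follows from
\[
\big(M_{k+1}(x)-M_k(x)\big)\xi
=\frac{(Q-P)\xi-\tr(Q-P)\,M_k(x)\xi}{\tr Q}.\qedhere
\]
\end{proof}

\section{The structure of the free boundary}\label{s:structure}

It remains to draw the geometric consequences of \eqref{e:A} and \eqref{e:B}.
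The next statement makes no reference to the equation, and all balls in its
proof are taken in $\R^n$ or in a hyperplane of $\R^n$.

\begin{proposition}\label{p:geo}
Let $S\subset\R^n$ be compact. For $k\geq j$ let $M_k:S\to\cP$ and
$\eps_k:S\to[0,\infty)$ be continuous, with $\sup_S\sum_k\eps_k^2<\infty$.
Suppose that, whenever $x,z\in S$ and $\xi:=(z-x)/r_k$ has length at most $1$,
\begin{align}
|M_k(x)\xi|&\leq\eps_k(x)+\eps_k(z),\label{e:a}\\
\big|\big(M_{k+1}(x)-M_k(x)\big)\xi\big|&\leq\eps_k(x)^2+\eps_k(z)^2.\label{e:b}
\end{align}
Then:
\begin{itemize}
\item[(i)] the points $x$ at which $M_k(x)$ converges lie on countably many
Lipschitz graphs of dimension $n-1$;
\item[(ii)] $M_k(x)$ converges for $\cH^{n-1}$-almost every $x\in S$;
\item[(iii)] the points $x$ at which no subsequence of $M_k(x)$ tends to a
matrix of rank one form a set of Hausdorff dimension at most $n-2$ (empty if
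$n=1$).
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\theta:=\frac1{12n}$, and fix a finite set $\cP_0\subset\cP$ such that
every element of $\cP$ is within $\theta$ of $\cP_0$. For $P\in\cP_0$ choose a
unit eigenvector $\nu$ with eigenvalue at least $\frac1n$, and let $\pi_P$ be
the orthogonal projection onto $\nu^\perp$. If $x,z\in S$ and
$r_{k+1}<|z-x|\leq r_k$, then
\begin{equation}\label{e:cone}
|M_k(x)-P|\leq2\theta,\quad \eps_k(x),\eps_k(z)\leq\theta
\quad\Longrightarrow\quad|\pi_P(z-x)|\geq\tfrac12|z-x| .
\end{equation}
Indeed, $|\xi|>\frac12$, so \eqref{e:a} gives
$|\nu\cdot\xi|\leq n|P\xi|\leq n(2\theta|\xi|+2\theta)\leq\frac12|\xi|$.

If $M_k(x)$ converges, there are $P\in\cP_0$ and $l$ such that
$|M_k(x)-P|\leq2\theta$ and $\eps_k(x)\leq\theta$ for all $k\geq l$. Split the
points with given $P$ and $l$ into finitely many sets of diameter at most $r_l$.
By \eqref{e:cone}, each of these lies on a Lipschitz graph over $\nu^\perp$.

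\smallskip

If $n=1$ then $M_k\equiv1$ and there is nothing more to prove. Let $n\geq2$, and
denote by $C_n$ constants depending only on $n$. We shall use twice that, for a
subspace $W$ of dimension $n-2$ and $0<\sigma<1$,
\begin{equation}\label{e:tube}
\{|\xi|\leq1:\ \dist(\xi,W)\leq\sigma\}\text{ is covered by }
C_n\sigma^{2-n}\text{ balls of diameter }\sigma .
\end{equation}

(ii) Suppose that the claim fails. By Theorem~\ref{t:BD} there is a compact set
$K\subset S$, at no point of which $M_k$ converges, such that the restriction
$\mu$ of $\cH^{n-1}$ to $K$ is finite, nonzero, and satisfies
$\mu(B_r(x))\leq b\,r^{n-1}$ for all balls. Let $\eta>0$ be a dimensional
constant, to be chosen at the end, and set
\[
G_k:=\{x\in K:\ \mu(B_{r_k}(x))\geq\eta\,r_k^{n-1}\},\qquad D_k:=M_{k+1}-M_k .
\]

\emph{Step 1: scales of high density.} Let $x\in G_k$. The matrix $D_k(x)$ is
symmetric and has zero trace, so two of its eigenvalues have modulus at least
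$|D_k(x)|/n$. Hence $|D_k(x)\xi|\geq\frac1n|D_k(x)|\dist(\xi,W)$ for all $\xi$,
where $W$ is the orthogonal complement of two corresponding eigenvectors. By
\eqref{e:tube}, the points of $B_{r_k}(x)$ within $\sigma r_k$ of $x+W$ have
measure at most $C_nb\,\sigma r_k^{n-1}$. For a suitable
$\sigma=\sigma(n,b,\eta)$ this is at most $\frac\eta2r_k^{n-1}$. Integrating
\eqref{e:b} over the remaining points $z$ of the ball, we find
\[
\frac{\sigma\eta}{2n}\,r_k^{n-1}|D_k(x)|
\leq\int_{B_{r_k}(x)}\big(\eps_k(x)^2+\eps_k(z)^2\big)\,d\mu(z).
\]
By Fubini's theorem, the integral of the right-hand side with respect to
$d\mu(x)$ is at most $2b\,r_k^{n-1}\int\eps_k^2\,d\mu$. Therefore
$\sum_k\int_{G_k}|D_k|\,d\mu<\infty$, and $\sum_k\mathbf 1_{G_k}|D_k|$ is finite
$\mu$-almost everywhere. Consequently there are an index $l_0$ and a Borel set
$K_0\subset K$ with $\mu(K_0)>0$ on which
\begin{equation}\label{e:tail}
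\sum_{k\geq l_0}\mathbf 1_{G_k}|D_k|\leq\theta
\qquad\text{and}\qquad\sup_{k\geq l_0}\eps_k\leq\theta .
\end{equation}

\emph{Step 2: the first scale of low density.} We claim that
\begin{equation}\label{e:small}
\cH^{n-1}(X)\leq C_n\,\eta\,r_l^{n-1}\qquad
\text{if }X\subset K_0,\ \diam X\leq r_l,\ l\geq l_0 .
\end{equation}
Splitting $X$ into $\#\cP_0$ parts, we may assume that $|M_l-P|\leq\theta$ on
$X$ for a single $P\in\cP_0$. For $x\in X$ let $k(x)$ be the first $k\geq l$
such that $x\notin G_k$. It exists, since otherwise $M_k(x)$ would converge by
\eqref{e:tail}. Again by \eqref{e:tail},
\begin{equation}\label{e:stay}
|M_k(x)-P|\leq2\theta\qquad\text{for }l\leq k\leq k(x).
\end{equation}
For $k=l,l+1,\dots$ in turn, take a maximal $r_k$-separated set among the points
$x\in X$ with $k(x)=k$ that are not yet covered, and select the balls of radius
$r_k$ centred at its points. We obtain balls $B_{\rho_i}(x_i)$ covering $X$,
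with $\rho_i=r_{k(x_i)}$ and
\[
\mu(B_{\rho_i}(x_i))<\eta\,\rho_i^{n-1},\qquad
|x_i-x_{i'}|\geq\max\{\rho_i,\rho_{i'}\}\quad\text{for }i\neq i'.
\]
For $i\neq i'$, the index $k$ with $r_{k+1}<|x_i-x_{i'}|\leq r_k$ lies between
$l$ and $k(x_i)$. Thus \eqref{e:stay} and \eqref{e:cone} give
$|\pi_Px_i-\pi_Px_{i'}|\geq\frac14(\rho_i+\rho_{i'})$. The $(n-1)$-dimensional
balls with centres $\pi_Px_i$ and radii $\rho_i/4$ are therefore disjoint, and
they lie in a ball of radius $2r_l$. Hence $\sum_i\rho_i^{n-1}\leq(8r_l)^{n-1}$,
which proves \eqref{e:small}.

By \eqref{e:small}, $\cH^{n-1}(X)\leq C_n\eta\,(\diam X)^{n-1}$ for all
$X\subset K_0$ of small diameter. Summing over the coverings of $K_0$ in the
definition of Hausdorff measure, we get
$\cH^{n-1}(K_0)\leq C_n\eta\,\cH^{n-1}(K_0)$. Since $0<\cH^{n-1}(K_0)<\infty$,
this is a contradiction if $\eta<1/C_n$.

\smallskip

(iii) Fix $s>n-2$. Let $\sigma$ be a negative power of $2$ such that
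$C_n\sigma^{2-n}\sigma^s\leq\frac12$, with $C_n$ as in \eqref{e:tube}. At the
points under consideration, the second largest eigenvalue of $M_k(x)$ has a
positive lower limit, while $\eps_k(x)\to0$. So each of them belongs to one of
the countably many sets
\[
T_{i,l}:=\big\{x\in S:\ M_k(x)\text{ has two eigenvalues}\geq\tfrac1i
\text{ and }\eps_k(x)\leq\tfrac\sigma{2i},\ \ \forall\,k\geq l\big\}.
\]
Let $x\in X\subset T_{i,l}$ with $\diam X\leq r_k$ and $k\geq l$. By
\eqref{e:a}, $X$ lies within $\sigma r_k$ of $x+W$, where $W$ is the orthogonal
complement of two leading eigenvectors of $M_k(x)$. By \eqref{e:tube}, $X$ is a
union of at most $\frac12\sigma^{-s}$ sets of diameter at most $\sigma r_k$.
Repeating this $h$ times, we cover $X$ by sets whose diameters have $s$-th
powers adding up to at most $2^{-h}r_k^s$. Thus $\cH^s(T_{i,l})=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:main}}
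The set $\Gf(u)$ is the countable union of the sets $\Gamma_{m,j}$. By
Propositions~\ref{p:freq}(i) and~\ref{p:two}, Proposition~\ref{p:geo} applies to
$S=\Gamma_{m,j}$ with $\eps_k$ a constant multiple of $\delta_k$. Its parts (i)
and (ii) cover $\Gf(u)$, up to an $\cH^{n-1}$-null set, by countably many
Lipschitz graphs, and hence by countably many $C^1$ submanifolds of $B_1'$.

The limit $\kappa:=N_u(x,0^+)$ exists and exceeds $1$ by
Proposition~\ref{p:freq}(iii). Let $\Sigma(u)$ be the union over $m$ and $j$ of
the sets in Proposition~\ref{p:geo}(iii), so that its dimension is at most
$n-2$. If $x\in\Gf(u)\setminus\Sigma(u)$, then along a subsequence $M_k(x)$
tends to a matrix $M$ of rank one and $u_{x,r_k}$ tends to a blow-up $q$. Then
$\de_eq=0$ for every $e$ in the $(n-1)$-dimensional space $L_x^{-1}(\ker M)$.
After a rotation of $\R^n$, $q$ is a homogeneous harmonic function of
$(y_n,y_{n+1})=(\rho\cos\omega,\rho\sin\omega)$:
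\begin{equation}\label{e:planar}
q=\rho^\kappa(a_1\cos\kappa\omega+a_2\sin\kappa\omega),
\qquad 0\leq\omega\leq\pi .
\end{equation}
The boundary conditions in \eqref{e:EL} at $\omega=0$ leave two cases:
$a_1>0=a_2$, or $a_1=0>a_2$. At $\omega=\pi$ they say that
\[
a_1\cos\kappa\pi+a_2\sin\kappa\pi\geq0,\qquad
a_1\sin\kappa\pi-a_2\cos\kappa\pi\leq0,
\]
with equality in at least one of the two. In both cases $\sin\kappa\pi\leq0$ and
$\sin\kappa\pi\cos\kappa\pi=0$. So $\kappa$ is an integer or $\kappa+\frac12$ is
an even integer. Since $\kappa>1$, we conclude that $\kappa\in\cF$.\qed

\begin{remark}\label{r:unique}
At $\cH^{n-1}$-almost every $x\in\Gf(u)$ the whole sequence $M_k(x)$ tends to a
matrix of rank one. All blow-ups at $x$ then have the form \eqref{e:planar} in
the same coordinates, so there are at most two of them. By homogeneity they are
exactly the cluster points in $L^2(B_1^+)$, as $r\downarrow0$, of the continuous
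precompact curve $r\mapsto u_{x,r}$, and these form a connected set. Hence the
blow-up is unique. For the Laplacian, almost everywhere uniqueness is due to
Colombo, Spolaor and Velichkov \cite{CSV}.
\end{remark}

\begin{remark}\label{r:holder}
Hypothesis (H1) was used only through the H\"older continuity of $\mA$ and of
$\nabla u$, since second derivatives were taken only of Signorini solutions.
Theorem~\ref{t:main} therefore holds for $\mA\in C^{0,\alpha}$ whenever
$u\in C^{1,\beta}_{\rm loc}(B_1^+\cup B_1')$ for some $\beta>0$. For this
regularity with H\"older coefficients, see \cite{RS}.
\end{remark}

\end{document}
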